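\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\fpar}[2]{\frac{\partial #1}{\partial #2}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of correlation decay in the RFIM]{A short proof of the decay of correlations in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee showed that in the two-dimensional Ising model with a Gaussian random field, the influence of a boundary at distance $n$ on a spin is $O(1/\sqrt{\log\log n})$, uniformly in the temperature. This article gives a short proof of the stronger bound $O(1/\sqrt{\log n})$. The difference between the plus and minus free energies is integrated over the level sets of the solution of a Poisson equation whose source is the field. The argument works on a single square, and the rate comes from the trace of its Green function.
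\end{abstract}

\maketitle

\section{Introduction}
For a finite set $\Lambda\subseteq\zz^2$, write $\partial\Lambda$ for the set of sites outside $\Lambda$ that have a neighbor in $\Lambda$. Given a boundary condition $\gamma\in\Gamma:=\{-1,1\}^{\partial\Lambda}$ and a real-valued external field $\phi=(\phi_x)$, a configuration $\sigma\in\{-1,1\}^\Lambda$ has energy
\[
H_{\Lambda,\gamma}(\sigma):=-\frac12\sum_{\substack{x,y\in\Lambda,\\ x\sim y}}\sigma_x\sigma_y-\sum_{\substack{x\in\Lambda,\,y\in\partial\Lambda,\\ x\sim y}}\sigma_x\gamma_y-\sum_{x\in\Lambda}\phi_x\sigma_x,
\]
where $\sim$ denotes adjacency. At inverse temperature $\beta\in[0,\infty)$, the Ising measure gives $\sigma$ the probability $e^{-\beta H_{\Lambda,\gamma}(\sigma)}/Z_{\Lambda,\gamma}$, where $Z_{\Lambda,\gamma}$ is the normalizing constant. At $\beta=\infty$ it is uniform on the minimizers of the energy. Averages under this measure are written $\avg{\cdot}_{\Lambda,\gamma}$. In the random field Ising model (RFIM) the $\phi_x$ are i.i.d., and $\ee$ denotes the average over them.

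Imry and Ma \cite{im} predicted that an arbitrarily weak random field destroys long-range order in the plane, and Aizenman and Wehr \cite{aw} proved it. The first rate of decay valid at all temperatures is due to Chatterjee \cite{cha}, whose proof combines a Hermite expansion of the free energy with a Taylor series and a pigeonhole argument over scales. Aizenman and Peled \cite{ap} obtained a power law by playing an anti-concentration estimate against a variance bound at a well-chosen scale. Exponential decay was then proved by Ding and Xia \cite{dx} and by Aizenman, Harel and Peled \cite{ahp}. Ding and Wirth \cite{dw} found the weak-field correlation length through a recursive construction of polygons, and Dario, Harel and Peled \cite{dhp} treated general spin systems by a hierarchical argument.

All of these quantitative proofs work with many length scales. The proof of the following theorem uses one square and has no parameters to choose.

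\begin{thm}\label{mainthm}
Let $\Lambda\subseteq\zz^2$ be finite, let $\beta\in[0,\infty]$, and let the $\phi_x$ be i.i.d.\ Gaussian with mean zero and variance $v>0$. If $x\in\Lambda$ is at $\ell^\infty$ distance $n\ge2$ from $\partial\Lambda$, then
\[
\ee\biggl(\sup_{\gamma,\gamma'\in\Gamma}|\avg{\sigma_x}_{\Lambda,\gamma}-\avg{\sigma_x}_{\Lambda,\gamma'}|\biggr)\le\frac{8\pi}{\sqrt{v\log n}}.
\]
\end{thm}

Since $0<\log\log n<\log n$ for $n\ge3$, this contains \cite[Theorem 1.1]{cha}, where the right side is $C(1+v^{-1/2})/\sqrt{\log\log n}$ with $C$ universal. For fixed $v$ the rate is weaker than those of \cite{ap,dx,ahp}, and the resulting bound on the correlation length is weaker than that of \cite{dw}. The contribution here is the proof, which needs nothing about the model beyond the FKG inequality.

The Gaussian assumption enters only through one integration by parts at the end. At positive temperature it can be dropped, a possibility raised in \cite{cha}. The next result covers, for instance, fields that take two values.

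\begin{thm}\label{genthm}
Let $\beta<\infty$, and let the $\phi_x$ be i.i.d.\ with any law that has mean zero and finite positive variance. Then Theorem \ref{mainthm} holds with the right side replaced by $C/\sqrt{\log n}$, where $C$ depends only on $\beta$ and that law.
\end{thm}

Several ingredients are borrowed. The comparison of a free energy difference with a perimeter is the basis of \cite{aw}. The closest earlier work is \cite{dw}, where this difference is evaluated on a set that depends on the field, and its monotonicity in the domain is exploited. Integrating a set function over level sets is the Lov\'asz extension \cite{lov}. Testing white noise against the solution of a Poisson equation is familiar from optimal matching \cite{ast}, where it accounts for the $\sqrt{\log n}$ of Ajtai, Koml\'os and Tusn\'ady \cite{akt}; the same solution is the mean height of a Gaussian interface in a random field \cite{ek}. The one-site comparison used for Theorem \ref{genthm} also appears in the work of Su and Sun \cite{ss} on the random-bond Potts model. What appears to be new is the use of these level sets in the RFIM, together with the monotonicity in Lemma \ref{monostep} that makes them tractable.

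\section{Sketch of the proof}
Let $D_A$ be the difference between the free energies of a set $A$ under plus and minus boundary conditions. It is at most twice the perimeter of $A$ in absolute value. Its derivative in $\phi_y$ is the influence of the boundary of $A$ on the spin at $y$, and this influence grows as $A$ shrinks around $y$.

Suppose that the mean influence is at least $m$ throughout an $n\times n$ square $Q$, and pretend for a moment that $D_A=m\sum_{y\in A}\phi_y$ for all $A\subseteq Q$. For $A=Q$ this has size $m\sqrt v\,n$, which is of the same order as the perimeter. To do better we need sets that follow the field. Let $G$ be the Green function of $Q$, let $f=G\phi$, and put
\[
W=\int_0^\infty\bigl(D_{\{f>t\}}-D_{\{f<-t\}}\bigr)\,dt.
\]
In the linear caricature $W=m\,\phi\cdot G\phi$, which has mean $mvT$, where $T$ is the trace of $G$. On the other hand, the perimeters of the level sets integrate to $\sum|\nabla f|$, whose mean is at most of order $n\sqrt{vT}$. As $T$ is of order $n^2\log n$, this forces $m=O(1/\sqrt{v\log n})$.

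It remains to see that the nonlinearity of $D_A$ can only help. Build $f$ from a separate copy $\xi$ of the field. The function $G(\cdot,y)$ peaks at $y$, so increasing $\xi_y$ lifts $f(y)$ at least as much as any other value of $f$. The level set at a given depth below $f(y)$ therefore shrinks, and the influence of its boundary on $y$ grows. Thus $W$, minus a term that reproduces the caricature, is supermodular in each pair $(\xi_y,\phi_y)$. Such a function is larger on average when $\xi=\phi$ than when $\xi$ is independent of $\phi$, and this is the inequality we need.

\section{Proof details}
We start with two standard facts that do not involve the Ising model. Fix $n\ge2$ and let $Q:=\{1,\ldots,n\}^2$. Let $E$ be the set of edges with at least one endpoint in $Q$, so that $|E|=2n(n+1)$. Functions on $Q$ are extended by zero. Define the operator $L$ on $\rr^Q$ by $Lf(x):=4f(x)-\sum_{z\sim x}f(z)$. It is symmetric and positive definite, with
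\begin{equation}\label{dirichlet}
f\cdot Lf=\sum_{\{x,z\}\in E}(f(x)-f(z))^2.
\end{equation}
Let $G:=L^{-1}$ and $T:=\sum_{y\in Q}G(y,y)$.

\begin{lmm}\label{green}
For all $x,y\in Q$ we have $G(y,y)>0$ and $G(x,y)\le G(y,y)$. Moreover, $|E|/T\le4\pi^2/\log n$.
\end{lmm}
\begin{proof}
The first claim holds because $G$ is positive definite. The second is the maximum principle, since $G(\cdot,y)$ is harmonic on $Q\setminus\{y\}$ and zero off $Q$. The eigenvectors of $L$ are products of sines, with eigenvalues
\[
4-2\cos\frac{\pi j}{n+1}-2\cos\frac{\pi k}{n+1}\le\frac{\pi^2(j^2+k^2)}{(n+1)^2},\qquad 1\le j,k\le n.
\]
At least $r$ pairs have $\max\{j,k\}=r$. Hence
\[
T\ge\frac{(n+1)^2}{\pi^2}\sum_{r=1}^n\frac{r}{2r^2}\ge\frac{|E|\log n}{4\pi^2}.\qedhere
\]
\end{proof}

The second fact is a form of the rearrangement inequality of Lorentz \cite{lor}.

\begin{lmm}\label{swap}
Let $V(\xi,\phi)$ be a measurable function on $\rr^Q\times\rr^Q$, continuously differentiable in $\phi$, with $|V(\xi,\phi)|\le C|\xi|$ for some constant $C$. Suppose that for each $y$, the derivative $\partial V/\partial\phi_y$ is nondecreasing in $\xi_y$. If $\phi$ has independent integrable coordinates and $\phi'$ is an independent copy of it, then $\ee V(\phi,\phi)\ge\ee V(\phi',\phi)$.
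\end{lmm}
\begin{proof}
Regard $V$ as a function of $(\xi_y,\phi_y)$, with all other coordinates frozen. By the hypothesis, $V(a,a)+V(b,b)\ge V(b,a)+V(a,b)$ for all real $a$ and $b$. Take $a=\phi_y$ and $b=\phi_y'$ and average. This shows that replacing $\phi_y'$ by $\phi_y$ in the first argument does not decrease the expectation. Do this for each $y$ in turn.
\end{proof}

Now fix $\beta\in(0,\infty)$, and write $+$ and $-$ for the two constant boundary conditions. For a finite set $A$ and $y\in A$, define
\[
D_A(\phi):=\frac1\beta\log\frac{Z_{A,+}}{Z_{A,-}},\qquad u_A(y):=\avg{\sigma_y}_{A,+}-\avg{\sigma_y}_{A,-}.
\]
Set $D_\emptyset:=0$, and $u_A(y):=0$ for $y\notin A$. Let $b(A)$ be the number of edges with exactly one endpoint in $A$. The inequality $|H_{A,+}-H_{A,-}|\le2b(A)$ and direct differentiation give
\begin{equation}\label{dprop}
|D_A|\le2b(A),\qquad\fpar{D_A}{\phi_y}=u_A(y).
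\end{equation}

The FKG inequality \cite{fkg} states that, for any field and boundary condition, nondecreasing functions of $\sigma$ have nonnegative covariance under the Ising measure. In particular, $\avg{\sigma_y}_{A,\gamma}$ is nondecreasing in each field variable. Boundary spins act as additional fields, so
\begin{equation}\label{sandwich}
\avg{\sigma_y}_{A,-}\le\avg{\sigma_y}_{A,\gamma}\le\avg{\sigma_y}_{A,+}.
\end{equation}
If $y\in A\subseteq B$, then conditioning on the spins in $B\setminus A$ expresses $\avg{\sigma_y}_{B,\pm}$ as averages of the numbers $\avg{\sigma_y}_{A,\gamma}$. Therefore
\begin{equation}\label{domain}
u_A(y)\ge u_B(y)\ge0\quad\text{whenever } y\in A\subseteq B.
\end{equation}

Both theorems will be deduced from the following estimate on the square.

\begin{lmm}\label{sqlmm}
If the $\phi_x$ are i.i.d.\ with mean zero and variance $v$, then some $y\in Q$ satisfies $\ee(\phi_yD_Q(\phi))\le8\pi\sqrt{v/\log n}$.
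\end{lmm}

For $\xi,\phi\in\rr^Q$, let $f:=G\xi$ and $\{f>t\}:=\{x\in Q:f(x)>t\}$, and define
\[
S(\xi,\phi):=\int_0^\infty D_{\{f>t\}}(\phi)\,dt,\qquad W(\xi,\phi):=S(\xi,\phi)-S(-\xi,\phi).
\]
For fixed $\xi$ these are finite linear combinations of the $D_A$, so they are smooth in $\phi$. The proof of Lemma \ref{sqlmm} has two steps, both deterministic. The first bounds $W$ by the perimeters of the level sets.

\begin{lmm}\label{perstep}
For all $\xi$ and $\phi$, $|W(\xi,\phi)|\le2\sqrt{|E|\;\xi\cdot G\xi}$.
\end{lmm}
\begin{proof}
An edge $\{x,z\}\in E$ is counted in $b(\{f>t\})+b(\{-f>t\})$ for a total length $|f(x)-f(z)|$ of levels $t>0$. So \eqref{dprop} gives
\[
|W(\xi,\phi)|\le2\sum_{\{x,z\}\in E}|f(x)-f(z)|.
\]
Now use the Cauchy--Schwarz inequality, \eqref{dirichlet}, and $f\cdot Lf=\xi\cdot G\xi$.
\end{proof}

The second step is the monotonicity described in the sketch. Let
\[
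V(\xi,\phi):=W(\xi,\phi)-D_Q(\phi)\sum_{x\in Q}G(x,x)\xi_x.
\]

\begin{lmm}\label{monostep}
For each $y\in Q$, the derivative $\partial V/\partial\phi_y$ is nondecreasing in $\xi_y$.
\end{lmm}
\begin{proof}
Fix $y$ and $\phi$, and write $a^+=\max\{a,0\}$. For $s>0$ let
\[
A_s:=\{x\in Q:f(y)-f(x)<s\},
\]
which is a set containing $y$. By \eqref{dprop} and the substitution $t=f(y)-s$,
\[
\fpar{S}{\phi_y}=\int_0^{f(y)^+}u_{A_s}(y)\,ds=u_Q(y)f(y)^++R(\xi),
\]
where
\[
R(\xi):=\int_0^{f(y)^+}\bigl(u_{A_s}(y)-u_Q(y)\bigr)\,ds.
\]
Increase $\xi_y$ by $\delta>0$. By Lemma \ref{green}, $f(y)$ increases by $\delta G(y,y)>0$, and each difference $f(y)-f(x)$ increases by $\delta(G(y,y)-G(x,y))\ge0$. So the range of integration can only grow, and each $A_s$ can only shrink. By \eqref{domain}, the integrand is nonnegative and does not decrease. Hence $R$ is nondecreasing in $\xi_y$. Since $f(y)^+-(-f(y))^+=f(y)=\sum_xG(y,x)\xi_x$, we have
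\[
\fpar{V}{\phi_y}=R(\xi)-R(-\xi)+u_Q(y)\sum_{x\in Q}\bigl(G(y,x)-G(x,x)\bigr)\xi_x.
\]
Both $R(\xi)$ and $-R(-\xi)$ are nondecreasing in $\xi_y$, and the last sum does not depend on $\xi_y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sqlmm}]
Let $\phi'$ be an independent copy of $\phi$. By \eqref{dprop} and Lemmas \ref{perstep} and \ref{monostep}, Lemma \ref{swap} applies to $V$. Since $\ee(\phi_y'D_Q(\phi))=0$, its conclusion reads
\[
\sum_{y\in Q}G(y,y)\,\ee(\phi_yD_Q(\phi))\le\ee W(\phi,\phi)-\ee W(\phi',\phi).
\]
We have $\ee(\phi\cdot G\phi)=\ee(\phi'\cdot G\phi')=vT$, so Lemma \ref{perstep} and Jensen's inequality bound the right side by $4\sqrt{v|E|T}$. The weights $G(y,y)$ are positive and add up to $T$. Thus for some $y$, by Lemma \ref{green},
\[
\ee(\phi_yD_Q(\phi))\le4\sqrt{\frac{v|E|}{T}}\le8\pi\sqrt{\frac{v}{\log n}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
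First let $\beta\in(0,\infty)$, and take $y$ from Lemma \ref{sqlmm}. Gaussian integration by parts and \eqref{dprop} give
\[
\ee u_Q(y)=\frac1v\,\ee(\phi_yD_Q(\phi))\le\frac{8\pi}{\sqrt{v\log n}}.
\]
The square $Q':=Q+x-y$ is connected, contains $x$, and lies within $\ell^\infty$ distance $n-1$ of $x$. It therefore avoids $\partial\Lambda$ and is contained in $\Lambda$. By \eqref{sandwich}, \eqref{domain} and translation invariance,
\begin{equation}\label{translate}
\ee\biggl(\sup_{\gamma,\gamma'\in\Gamma}|\avg{\sigma_x}_{\Lambda,\gamma}-\avg{\sigma_x}_{\Lambda,\gamma'}|\biggr)=\ee u_\Lambda(x)\le\ee u_{Q'}(x)=\ee u_Q(y).
\end{equation}
This proves the theorem for $\beta\in(0,\infty)$. For fixed $\phi$, each of the finitely many quantities $\avg{\sigma_x}_{\Lambda,\gamma}$ is continuous in $\beta\in[0,\infty]$. The cases $\beta=0$ and $\beta=\infty$ follow by bounded convergence.
\end{proof}

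For other laws, only the integration by parts has to be replaced.

\begin{proof}[Proof of Theorem \ref{genthm}]
The case $\beta=0$ is trivial, so let $\beta>0$ and take $y$ from Lemma \ref{sqlmm}. Freeze the field away from $y$. Write $D(t)$, $u(t)$ and $m_\pm(t)$ for $D_Q$, $u_Q(y)$ and $\avg{\sigma_y}_{Q,\pm}$ as functions of $t=\phi_y$. Then $D'=u=m_+-m_-\ge0$ and $m_\pm'=\beta(1-m_\pm^2)$. It follows that $|u'|\le2\beta u$, so $u(t)\ge e^{-2\beta|s-t|}u(s)$ for all $s,t$. Integrating,
\[
(s-t)(D(s)-D(t))\ge u(s)\,g(|s-t|),\qquad g(r):=\frac{r(1-e^{-2\beta r})}{2\beta}.
\]
Take $s=\phi_y$, let $t$ be an independent copy, and average over the whole field to get
\[
2\,\ee(\phi_yD_Q(\phi))\ge c\,\ee u_Q(y),\qquad c:=\inf_{s\in\rr}\ee g(|s-\phi_y|).
\]
The function of $s$ in the infimum is continuous, tends to infinity with $|s|$, and is positive because $\phi_y$ is not constant. So $c>0$, and Lemma \ref{sqlmm} and \eqref{translate} give the theorem with $C=16\pi\sqrt v/c$, where $v$ is the variance of the field.
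\end{proof}

\end{document}
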